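\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\M}{\overline{M}}
\newcommand{\Cut}{\mathsf{K}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Link patterns with real multiplicities]{Solutions of the Benoit \& Saint-Aubin PDEs indexed by link patterns with real multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

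\begin{abstract}
For irrational $\kappa\in(0,8)$, Peltola constructed solutions of the Benoit \& Saint-Aubin equations that are indexed by planar link patterns and have recursive asymptotics. We extend this theorem to links with real multiplicities, and to every $\kappa\in(0,8)$. The multiplicities are arbitrary for $\kappa\le4$, and at least $\kappa/4-1$ for $\kappa>4$. Any number of points may thus carry non-degenerate conformal weights, and the equation holds at each point whose own links have integer multiplicities. The solutions are positive, they factorize with explicit constants in every degeneration of the marked points, and they are determined by these properties.
\end{abstract}

\maketitle

\section{Introduction}

In conformal field theory (CFT), a degenerate field imposes a partial differential equation on each correlation function that contains it, whatever the other fields are \cite{BPZ}. For the Kac weights $h_{1,d}$, these equations were made explicit by Benoit and Saint-Aubin \cite{BSA}. Those of second order also govern the partition functions of multiple Schramm-Loewner evolutions ($\SLE_\kappa$), where a connectivity of the curves selects a solution through recursive asymptotics.

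When all weights equal $h_{1,2}$, these pure partition functions are known for every $\kappa\in(0,8)$ \cite{FK,KP,PW,Wu,AHSY,FLPW}, and the solution spaces have been classified \cite{CHW}. Peltola \cite[Theorem~5.3]{Pel} treated all weights $h_{1,d}$ for irrational $\kappa$, using link patterns in which a link may be repeated. Fusion at irrational $\kappa$ was also studied by Dub\'edat \cite{DubF}, and the fused functions at $\kappa=2$ and $\kappa=4$ appear in \cite{KLPR,LPR,KPS}. In these families, the multiplicities of the links are integers. They count curves, screening variables, or tensor factors.

In this article we let the multiplicities be real. The conformal weights then vary continuously, and most points carry no equation, so neither the quantum group method nor a finite-dimensional solution space is available. We use $\SLE_\kappa(\underline\rho)$ processes instead. That $\SLE_\kappa(\rho)$ behaves like the outermost of a non-integer number of curves is an idea from conformal restriction \cite{LSW,Wer}, and it is also central to conformal welding \cite{AHS,SY}. The closest work is that of Ang, Sun, and Yu \cite{ASY}, who studied $\SLE_\kappa(\rho_-;\rho_+,\rho_1)$ weighted by a conformal derivative. Their measure is the three-point case of our construction, and our three-point constants can also be obtained from the moment formulas of \cite{AHS,ASY}.

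\subsection{Description of the main results}

Throughout, $\kappa\in(0,8)$ and
\[
\theta=\frac4\kappa>\frac12,\qquad h(s)=\frac{\theta s(s+2)}4-\frac s2=h_{1,s+1}.
\]

\subsubsection{\textbf{Solutions with real multiplicities}}
A \emph{pattern} $\omega$ assigns multiplicities $\ell_{ij}\ge0$ to pairs of marked points so that no two \emph{links} (pairs with $\ell_{ij}>0$) cross. The \emph{valence} of $i$ is $s_i=\sum_j\ell_{ij}$. A number $\ell\geq0$ is \emph{admissible} if $\ell=0$ or $\ell\ge\kappa/4-1$, and $\omega$ is admissible if its multiplicities are. Integer patterns are always admissible, and for $\kappa\le4$ all patterns are.

If $d=s_j+1$ is an integer, the Benoit \& Saint-Aubin equation at $x_j$ is
\begin{equation}\label{BSA}
\sum_{k=1}^d\ \sum_{\substack{n_1+\dots+n_k=d\\ n_1,\dots,n_k\ge1}}
\frac{(-\theta)^{d-k}}{\prod_{l=1}^{k-1}(n_1+\dots+n_l)(n_{l+1}+\dots+n_k)}\,
\sL_{-n_1}\cdots\sL_{-n_k}\sZ=0,
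\end{equation}
where $\sL_{-n}=\sum_{i\ne j}\big((n-1)h(s_i)(x_i-x_j)^{-n}-(x_i-x_j)^{1-n}\partial_i\big)$.

\begin{thm*}[Theorem~\ref{main} and Corollary~\ref{asy}]
There are positive functions $\sZ_\omega(x_1,\dots,x_p)$, indexed by the admissible patterns and M\"obius covariant with weights $h(s_i)$, that satisfy \eqref{BSA} at every point whose links have integer multiplicities. As $x_j,x_{j+1}\to\xi$,
\begin{equation}\label{ASY}
\frac{\sZ_\omega(x_1,\dots,x_p)}{(x_{j+1}-x_j)^{h(s+s'-2\ell)-h(s)-h(s')}}\longrightarrow
\frac{G(\ell)G(s-\ell)G(s'-\ell)H(s+s'-\ell)}{G(s)G(s')H(s+s'-2\ell)}\,
\sZ_{\hat\omega}(\dots,\xi,\dots).
\end{equation}
Here $s=s_j$, $s'=s_{j+1}$, $\ell=\ell_{j,j+1}$, the pattern $\hat\omega$ is obtained by deleting this link and merging the two points, and $G,H$ are the functions of double gamma type in \eqref{GH}.
\end{thm*}

The case of integer multiplicities and irrational $\kappa$ gives the assertions of \cite[Theorem~5.3]{Pel}, including the constants; see Remark~\ref{compare}.

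\subsubsection{\textbf{Collapsing several variables, and uniqueness}}
We prove more than \eqref{ASY}. Divided by an explicit product of powers, $\sZ_\omega$ extends to a positive continuous function on the compactified configuration space, and it factorizes on each boundary face. This gives matching upper and lower bounds. Together with the second order equations, it also determines the whole collection, including the functions that satisfy no equation themselves.

\subsubsection{\textbf{Scope}}
For $\kappa>4$ we do not treat multiplicities in $(0,\kappa/4-1)$. No conformal weight is lost, since $h$ has its minimum at $\kappa/4-1$. Equation \eqref{BSA} is meant in the sense of distributions. The solution is smooth if all multiplicities are integers, or if some point has just one link, of multiplicity one. We do not prove smoothness in the other cases.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and lists the facts on $\SLE$ that we use. Section~\ref{sec:cut} introduces an operator that adds a link to a pattern, and proves the main estimates for it. In Section~\ref{sec:con} we iterate this operator and show that the order of the steps does not matter. The main theorem is proved in Section~\ref{sec:main}. Appendices~\ref{app:uc} and~\ref{app:fus} contain two analytic lemmas, on unique continuation and on fusion.

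\section{Preliminaries: patterns, constants, and $\SLE$}\label{sec:pre}

\subsection{Patterns and configurations}
The marked points are cyclically ordered on $\mathbb R\cup\{\infty\}$. For an interval $I$ of consecutive points, $s_I$ is the total multiplicity of the links with exactly one endpoint in $I$. The pattern $\omega/I$ is obtained by collapsing $I$ to one point, deleting the links inside $I$, and adding the multiplicities of links that become parallel. This preserves admissibility. Put
\[
\sB_\omega(x)=\prod_{i<j}(x_j-x_i)^{e_{ij}},\qquad
e_{ij}=h(s_{[i,j]})-h(s_{[i+1,j]})-h(s_{[i,j-1]})+h(s_{[i+1,j-1]}),
\]
with $s_\emptyset=0$. By telescoping,
\begin{equation}\label{tele}
\sum_{i\in I}h(s_i)+\sum_{i<j\text{ in }I}e_{ij}=h(s_I),\qquad \sum_{j\neq i}e_{ij}=-2h(s_i),
\end{equation}
where $e_{ji}=e_{ij}$. So $\sB_\omega$ is M\"obius covariant with weights $h(s_i)$. It does not depend on points of valence zero. One point may be placed at $\infty$, and the factors and terms involving it are then omitted. The links to $\infty$ are the defects of \cite{Pel}.

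Let $\M_\omega$ be the space of configurations modulo M\"obius maps, compactified by their cross-ratios. It is an associahedron \cite{Dev}, and a single point if $p\le3$. With one point at $\infty$, the ratios $r_{ijk}=(x_j-x_i)/(x_k-x_i)$, $i<j<k$, embed it in a cube. Its boundary is the union of the \emph{faces}
\[
\partial_I\cong\M_{\omega/I}\times\M_{\omega/I^c},\qquad 2\le|I|\le p-2.
\]
On $\partial_I$ the points of $I$ have collapsed, and the second factor records their shape. For $|I|=1$ or $p-1$ we read $\partial_I$ as all of $\M_\omega$.

\subsection{The constants}
For $c>0$ and $x\ge0$ let
\begin{equation}\label{GH}
\log G_c(x)=\int_0^\infty\Big[\frac{\theta x(x-1)}2e^{-u}-\frac{e^{-cu}}{1-e^{-u}}\Big(x-\frac{1-e^{-\theta xu}}{1-e^{-\theta u}}\Big)\Big]\frac{\ud u}u,
\qquad G=G_\theta,\quad H=G_{2\theta-1}.
\end{equation}
Then $G_c(0)=1$, and Malmst\'en's formula gives $G_c(x+1)=G_c(x)\Gamma(c+\theta x)/\Gamma(c)$. Define
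\[
T(a,b,c)=\frac{G(a)G(b)G(c)H(a+b+c)}{G(a+b)G(b+c)G(a+c)},\qquad R(s)=\frac{H(s)}{G(s)}.
\]
Note that $T(a,b,0)=R(a+b)$ and $R(0)=R(1)=1$. For functions $f_1,f_2$ on the two factors of $\partial_I$, we write
\[
f_1\otimes f_2=f_1f_2/R(s_I).
\]

\subsection{Facts on $\SLE$}
We write $g_t$ for the Loewner maps and $W$ for the driving function.

\smallskip\noindent
\textbf{(F1)} Suppose that the partial sums of the weights $\underline\rho$ on each side exceed $-2$. Then the $\SLE_\kappa(\underline\rho)$ equations, in integrated form, have a solution for all times, unique in law. It is generated by a continuous curve tending to $\infty$, which avoids every boundary interval whose partial sum is at least $\kappa/2-2$ \cite[Theorems~1.3 and~2.2]{MS1}, \cite{DubD,WW}. Give the tip the charge $1$ and the force points the charges $\sigma_i=\rho_i/2$, and let $\sC$ be the product of $|v-v'|^{\theta\sigma_v\sigma_{v'}/2}$ over pairs of charges. Before any collision, the local density with respect to $\SLE_\kappa$ is proportional to $\sC_t\prod_ig_t'(x_i)^{h(\sigma_i)}$ \cite{SW}.

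\smallskip\noindent
\textbf{(F2)} Let $\mu^D_e$ be the law of $\SLE_\kappa$ in $D$ between a pair $e$ of boundary points, multiplied by the boundary Poisson kernel to the power $h(1)$. It is zero if the two points belong to different components of $D$. This measure is reversible \cite{Zh08,MS3}. For disjoint pairs $e,e'$,
\[
\mu_e^D(\ud\eta)\,\mu_{e'}^{D\setminus\eta}(\ud\eta')=\mu_{e'}^D(\ud\eta')\,\mu_e^{D\setminus\eta'}(\ud\eta);
\]
see \cite{Wu} and \cite[Lemma~3.5]{Zh23}.

\smallskip\noindent
\textbf{(F3)} Let $\ell,\ell'>0$ be admissible. Sample $\SLE_\kappa(2\ell-2;2\ell')$ with force points $0^\pm$, and then $\SLE_\kappa(2\ell'-2;0)$ in the domain to its right. The right boundary of the second curve has the law of that of $\SLE_\kappa(2\ell+2\ell'-2;0)$.

Indeed, for $\kappa\le4$ and $w_1,w_2,w_3>0$, an $\SLE_\kappa(w_2-2;w_3-2)$ to the right of an $\SLE_\kappa(w_1-2;w_2+w_3-2)$ is an $\SLE_\kappa(w_1+w_2-2;w_3-2)$ \cite[Proposition~7.4]{MS1}, \cite{WW}. Take $w=(2\ell,2\ell',2)$. For $\kappa>4$, duality identifies the right boundary of $\SLE_\kappa(2\ell-2;2m)$ with $\SLE_{16/\kappa}(2\theta\ell-2;2\theta m+4\theta-4)$; see \cite[Theorem~1.4]{MS1} and \cite[proof of Lemma~5.12]{AHS}. Then take $w=(2\theta\ell,2\theta\ell',4\theta-2)$.

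\smallskip\noindent
\textbf{(F4)} A continuous function $F(w,x)$ is a distributional solution of
\begin{equation}\label{second}
\frac\kappa2\partial_w^2F+\sum_i\Big(\frac2{x_i-w}\partial_i-\frac{2h(s_i)}{(x_i-w)^2}\Big)F=0
\end{equation}
if and only if $F(W_t,g_t(x))\prod_ig_t'(x_i)^{h(s_i)}$ is an $\SLE_\kappa$ local martingale. It is then smooth, by H\"ormander's theorem \cite{DubL,PW,KV}. For M\"obius covariant $F$, this equation is \eqref{BSA} with $d=2$, and it is preserved by M\"obius changes of coordinate, including those that send some $x_i$ to $\infty$.

\section{Adding a link to a pattern}\label{sec:cut}

\subsection{Definition of the operators}\label{sec:def}
Place the start of an oriented chord $e$ at $0$ and its target at $\infty$. Let $\omega^+$ be an admissible pattern on $0=x_0<x_1<\dots<x_n$ and $\infty$. Let $\omega^-$ be a similar pattern on the negative side. We also allow $\omega^-$ to consist of $0$ and $\infty$ alone, joined by a formal link of any multiplicity greater than $-1$. Let $\omega$ be the sum of $\omega^-$, $\omega^+$, and a link of multiplicity one along $e$.

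We give definitions and estimates for the right side. They have mirror images on the left, marked by a prime or a minus sign. Define the \emph{heights} and \emph{charges}
\[
m_\alpha=s_{[0,\alpha]}(\omega^+)\quad(0\le\alpha\le n),\qquad \sigma_0=m_0,\quad\sigma_i=m_i-m_{i-1}.
\]
Let $\PR$ be the law of $\SLE_\kappa(\underline\rho)$ with weight $2\sigma_0$ at $0^+$, weights $2\sigma_i$ at $x_i$, and likewise on the left. The partial sums are twice the heights, so by (F1) the curve avoids the intervals of positive admissible height. Set
\begin{gather*}
Y=g_t(0^+)-W_t,\qquad Y'=W_t-g_t(0^-),\qquad S=Y+Y',\qquad X_i=g_t(x_i)-g_t(0^+),\\
\pi_i=\frac Y{Y+X_i},\qquad q_\alpha=\pi_\alpha-\pi_{\alpha+1},\qquad\bar m=\sum_\alpha m_\alpha q_\alpha,\qquad\ud\tau=\frac{\ud t}{Y^2},\qquad\varsigma=\log S.
\end{gather*}
Here $\pi_0=1$, $\pi_{n+1}=0$, and $\pi_i=1$ from the time $t_i\le\infty$ at which $x_i$ is swallowed. Thus $q=(q_\alpha)$ lies in a simplex. We have
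\[
\ud W=\sqrt\kappa\,\ud B-\frac{2\bar m}Y\ud t+\frac{2\bar m'}{Y'}\ud t,\qquad \ud\varsigma=\frac{2\,\ud t}{YY'},\qquad\ud\log X_i=-2\pi_i\,\ud\tau,
\]
and It\^o's formula gives, before $t_i$,
\begin{equation}\label{dpi}
\ud\pi_i=\pi_i(1-\pi_i)\Big[-\frac{\sqrt\kappa}Y\ud B+\big(2+2\bar m+(2-\kappa)\pi_i\big)\ud\tau-\bar m'\,\ud\varsigma\Big].
\end{equation}
We also use this Markov process with other initial values of $Y,Y'$, and with coinciding points.

The final configuration $\xi^+\in\M_{\omega^+}$ is defined by
\begin{equation}\label{xi}
r_{ijk}(\xi^+)=\lim_{t\uparrow t_k}\frac{X_j-X_i}{X_k-X_i}=r_{ijk}(x)\exp\Big(-2\int_0^\infty\pi_i(\pi_j-\pi_k)\,\ud\tau\Big).
\end{equation}
It records the limiting shape of each group of points with a common value of $t_i$. The weight is $A_t=A^-_tA^+_t$, where
\[
\log A^+_t=2\sum_{\alpha<\beta}\lambda_{\alpha\beta}\int_0^tq_\alpha q_\beta\,\ud\tau,\qquad
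\lambda_{\alpha\beta}=h(s_{[\alpha+1,\beta]})-h(m_\beta-m_\alpha).
\]
Write $A=A_\infty$, and let $m^\pm$ be the valence of $\infty$ in $\omega^\pm$. For continuous $f^\pm$ on $\M_{\omega^\pm}$, with both patterns admissible, define the \emph{cut}
\[
\Cut_e(f^-,f^+)=\frac{R(m^-+1+m^+)}{R(m^-)R(m^+)}\,\E\big[Af^-(\xi^-)f^+(\xi^+)\big].
\]
Taking for $\omega^-$ the formal link of multiplicity $\ell-1$, define the \emph{graft}
\[
\Gr^\ell_ef=\frac{R(m^++\ell)}{R(m^+)}\,\E\big[Af(\xi^+)\big].
\]
It adds multiplicity $\ell$ along $e$. Both functions are scale invariant, hence defined in the interior of $\M_\omega$. For admissible $\ell\ge0$ we have $\Gr^{\ell+1}_ef=\Cut_e(R(\ell),f)$.

Two identities explain the choice of $A$. Let $\sC^\pm$ be the factor of $\sC$ formed by the force points on one side. Then
\begin{equation}\label{prod}
\frac{\sB_\omega}{\sC}=\frac{\sB_{\omega^-}}{\sC^-}\,\frac{\sB_{\omega^+}}{\sC^+},\qquad
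A_t^+\propto\frac{\sB_{\omega^+}}{\sC^+}(X)\prod_{i\ge1}g_t'(x_i)^{h(s_i)-h(\sigma_i)}\quad(t<t_1).
\end{equation}
To see this, put $\nu_{ij}=e_{ij}-\theta\sigma_i\sigma_j/2$ and $\nu_{ii}=h(s_i)-h(\sigma_i)$. By \eqref{tele}, the sum of $\nu_{ij}$ over $i\le j$ in an interval $I$ is $h(s_I)-h(\sum_I\sigma_i)$. It vanishes if $0\in I$, and equals $\lambda_{\alpha\beta}$ if $I=[\alpha+1,\beta]$. These sums determine the exponents, which gives the first identity. The second follows from
\begin{equation}\label{logA}
-2\sum_{0\le i\le j}\nu_{ij}\pi_i\pi_j=2\sum_{1\le i\le j}\nu_{ij}(1-\pi_i)\pi_j=2\sum_{\alpha<\beta}\lambda_{\alpha\beta}q_\alpha q_\beta .
\end{equation}
The first identity also holds when $0^-,0,0^+$ are three distinct marked points.

\subsection{Integrability}
Fix $0<\eps<\min(1,2\theta-1)$. Let $Q_i=\int_0^\infty\pi_i(1-\pi_i)^\eps\ud\tau$, and let $Q$ be the sum of these integrals over both sides. Constants below do not depend on the initial state.

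\begin{lem}\label{det}
For $\alpha<\beta<\gamma$ we have, on every path,
\[
\int_0^\infty\pi_i(1-\pi_i)^\eps\,\ud\varsigma\le C(1-\pi_i(0))^\eps,\qquad\int_0^\infty q_\alpha q_\beta q_\gamma\,\ud\tau\le\frac12.
\]
\end{lem}
\begin{proof}
The ratio $r=X_i/S$ satisfies $-\ud\log r=\frac{X_i+S}{X_i+Y}\ud\varsigma$. Hence
\[
\pi_i(1-\pi_i)^\eps\ud\varsigma\le\frac{Y^{1-\eps}X_i^\eps}{X_i+S}|\ud\log r|\le\frac{r^\eps}{1+r}|\ud\log r|.
\]
Integrate, and use $\min(r,1)\le2(1-\pi_i)$. Next, $r=X_\beta/X_{\beta+1}$ satisfies $\ud r=-2q_\beta r\,\ud\tau$ and $r\ge(1-\pi_\beta)\pi_{\beta+1}\ge q_\alpha q_\gamma$. This gives the second bound.
\end{proof}

\begin{lem}\label{small}
We have $\E[Q_i]\le C(1-\pi_i(0))^\eps$ and $\PR[\sup_t(1-\pi_i)\ge\delta]\le C\delta^{-\eps}(1-\pi_i(0))^\eps$. There is $\delta_0>0$ with $\E[e^{\delta_0Q}]\le2$. Almost surely, $\pi_i\to1$ as $t\uparrow t_i$, and the curve does not hit $x_i$.
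\end{lem}
\begin{proof}
By \eqref{dpi}, the drift of $(1-\pi_i)^\eps$ is
\[
-\eps\pi_i(1-\pi_i)^\eps\Big[\Big(2+2\bar m+\big(2-\tfrac\kappa2(1+\eps)\big)\pi_i\Big)\ud\tau-\bar m'\ud\varsigma\Big].
\]
The coefficient of $\ud\tau$ in the bracket is at least $\min(2,4-\frac\kappa2(1+\eps))>0$, and Lemma~\ref{det} bounds the $\ud\varsigma$ term. Optional stopping gives the first two bounds, and supermartingale convergence shows that $\pi_i$ has a limit at $t_i$. The Markov property gives $\E[Q^k]\le k!\,C^k$, whence the exponential moment.

If the limit of $\pi_i$ were less than one, then $\int_0^{t_i}\pi_i\ud\tau$ would be finite. For $t_i<\infty$ this contradicts $X_i\to0$. For $t_i=\infty$, the process $Y=X_i\pi_i/(1-\pi_i)$ would be bounded, and then $\int\pi_i\ud\tau=\int\ud t/(Y(Y+X_i))$ diverges. Finally, $\ud\log(g_t'(x_i)/X_i)=2\pi_i(1-\pi_i)\ud\tau$ is integrable. By Koebe's theorem, the curve stays at a positive distance from $x_i$.
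\end{proof}

In particular, $q$ is continuous and \eqref{dpi} holds for all times. The next estimate is the main one. By Lemma~\ref{det}, $q$ spends little time away from the edges of the simplex, and on each edge the problem is hypergeometric.

\begin{prop}\label{UI}
There is $r>1$ such that $\E[\sup_tA_t^r]\le C$.
\end{prop}
\begin{proof}
Put
\[
\lambda^*_{\alpha\beta}=h(m_\alpha+m_\beta+2)-h(m_\beta-m_\alpha)=(m_\alpha+1)\big(\theta(m_\beta+2)-1\big)>0.
\]
We have $s_{[\alpha+1,\beta]}\le m_\alpha+m_\beta$, and $h(v+2)>h(s)$ for $0\le s\le v$ because $\theta>1/2$. So $\lambda_{\alpha\beta}<\lambda^*_{\alpha\beta}$. By H\"older's inequality and Lemma~\ref{small}, it suffices to prove
\begin{equation}\label{goal}
\E[Ae^{-\delta Q}]\le C_\delta\qquad\text{for all }\delta>0,
\end{equation}
when $A$ is defined with arbitrary coefficients $0\le\lambda_{\alpha\beta}<\lambda^*_{\alpha\beta}$.

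Let $L$ be the part of the generator of \eqref{dpi} that multiplies $\ud\tau$, and let $V=2\sum\lambda_{\alpha\beta}q_\alpha q_\beta$. The operator $L$ is tangent to the edge $q_\alpha=1-z$, $q_\beta=z$, and there
\begin{equation}\label{hyp}
(L+V)f=\tfrac\kappa2z(1-z)\big[z(1-z)f''+(\mathsf c-(\mathsf a+\mathsf b+1)z)f'-\mathsf{ab}f\big],
\end{equation}
with
\[
\mathsf c=\theta(m_\alpha+1),\qquad \mathsf c-\mathsf a-\mathsf b=\theta(m_\beta+2)-1,\qquad\mathsf{ab}=-\theta\lambda_{\alpha\beta}.
\]
The real numbers $\mathsf c-\mathsf a$ and $\mathsf c-\mathsf b$ have positive sum and product $\theta(\lambda^*_{\alpha\beta}-\lambda_{\alpha\beta})$, so they are positive. By Euler's transformation and Gauss's formula, $f_{\alpha\beta}={}_2F_1(\mathsf a,\mathsf b;\mathsf c;\cdot)$ is positive on $[0,1]$, with
\[
f_{\alpha\beta}(1)=\frac{\Gamma(\mathsf c)\Gamma(\mathsf c-\mathsf a-\mathsf b)}{\Gamma(\mathsf c-\mathsf a)\Gamma(\mathsf c-\mathsf b)}.
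\]
This value tends to zero as $\lambda_{\alpha\beta}\uparrow\lambda^*_{\alpha\beta}$. Increasing the coefficients, we may therefore assume that $f_{\alpha\beta}(1)=e^{-N(\beta-\alpha)}$ for one large $N$. The functions $e^{-N\alpha}f_{\alpha\beta}$ then agree at the vertices.

We smooth them at $z=1$. For $f=f_{\alpha\beta}$ and $\eta<1$, the bracket in \eqref{hyp} applied to $f(\eta z)$ equals $-(1-\eta)\big(\eta zf''(\eta z)+\mathsf cf'(\eta z)\big)$. Choose $\eps<\eps'<\min(1,2\theta-1)$. This expression is at most
\[
C(1-\eta)(1-\eta z)^{\eps'-2}\le C(1-\eta)^{\eps'-\eps}(1-z)^{\eps-1}
\]
in absolute value. Adding $(f(1)-f(\eta))z$ restores the value at $1$. For $\eta$ near $1$ we obtain smooth positive functions $\tilde f_{\alpha\beta}$ with the same endpoint values, such that
\[
E_{\alpha\beta}:=(L+V)\tilde f_{\alpha\beta}/\tilde f_{\alpha\beta}\le\delta z(1-z)^\eps.
\]

Let $\Phi$ be a smooth positive function on the simplex that equals $e^{-N\alpha}\tilde f_{\alpha\beta}$ on each edge. One can take $\log\Phi=-N\sum\alpha q_\alpha+\sum q_\alpha q_\beta F_{\alpha\beta}(q_\beta)$ with suitable smooth $F_{\alpha\beta}$. The function
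\[
\frac{(L+V)\Phi}\Phi-\sum_{\alpha<\beta}\frac{q_\alpha}{1-q_\beta}E_{\alpha\beta}(q_\beta)
\]
is smooth and vanishes on all edges, so it is $O(\sum_{\alpha<\beta<\gamma}q_\alpha q_\beta q_\gamma)$. Each subtracted term is at most $\delta q_\beta q_\alpha^\eps\le\delta\pi_\beta(1-\pi_\beta)^\eps$.

Construct $\Phi'$ on the left in the same way, and apply It\^o's formula to $A_t\Phi(q)\Phi'(q')$. The $\ud\varsigma$ terms, including the cross-variation of the two sides, contribute a relative drift $O(\sum\pi_i(1-\pi_i))\ud\varsigma$, the sum being over both sides. By Lemma~\ref{det}, the integral of the positive part of the relative drift is at most $C\delta Q+C_\delta$, with $C$ independent of $\delta$. Since $\Phi\Phi'$ is bounded above and below, Fatou's lemma gives \eqref{goal}.
\end{proof}

\subsection{Behavior on the faces}

\begin{lem}\label{stab}
Consider two sequences of initial states with the same $Y,Y'$. Suppose that each point satisfies either $\tilde X_i/X_i\to1$, or $\tilde X_i=0$ and $X_i/Y\to0$. Then the processes can be coupled so that the paths $(Y,Y')$ agree with probability tending to one, and $\int_0^\infty|\pi_i-\tilde\pi_i|\ud\tau\to0$ in probability.
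\end{lem}
\begin{proof}
Run the first process, and let its Loewner flow move the points $\tilde X_i$ as well. In the first case, $\Lambda=|\log(\tilde X_i/X_i)|$ satisfies
\[
\ud\Lambda=2|\pi_i-\tilde\pi_i|\ud\tau\le2(e^\Lambda-1)\pi_i(1-\pi_i)\ud\tau.
\]
So $1-e^{-\Lambda_t}\le\Lambda_0e^{2Q_i}$, which tends to zero in probability. In the second case, $\int(1-\pi_i)\ud\tau\le2Q_i$ as long as $\pi_i\ge1/2$, and Lemma~\ref{small} applies.

The difference between the two drifts of $W$ has time integral of its square at most $C\sum_i\int|\pi_i-\tilde\pi_i|\ud\tau$. Apply Girsanov's theorem until this quantity reaches a small level. By uniqueness in law, the total variation distance between the two laws tends to zero.
\end{proof}

\begin{prop}\label{faces}
The function $\Cut_e(f^-,f^+)$ extends continuously to $\M_\omega$, and is positive there if $f^\pm$ are. Consider a face $\partial_I$, labelled so that $\infty\notin I$.
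\begin{enumerate}
\item[(a)] If $0\notin I$, say $I$ is on the right, then $\Cut_e(f^-,f^+)(y,z)=\Cut_e(f^-,f^+(\cdot,z))(y)$ for $(y,z)\in\partial_I$.
\item[(b)] If $0\in I$, and $f^\pm=f_1^\pm\otimes f_2^\pm$ on the faces that $I$ induces in $\M_{\omega^\pm}$, then on $\partial_I$
\[
\Cut_e(f^-,f^+)=\Cut_e(f_1^-,f_1^+)\otimes\Cut_e(f_2^-,f_2^+).
\]
\end{enumerate}
The same statements hold for $\Gr^\ell_e$.
\end{prop}
\begin{proof}
Let a sequence of configurations converge in $\M_\omega$. By Proposition~\ref{UI}, it suffices to identify the limit in law of $(A,\xi^-,\xi^+)$. By \eqref{xi} and \eqref{logA}, these are functions of the initial ratios and of the integrals
\begin{equation}\label{ints}
\int(1-\pi_i)\pi_j\,\ud\tau\quad(i\le j),\qquad\int\pi_i(\pi_j-\pi_k)\,\ud\tau\quad(i<j<k).
\end{equation}

Suppose first that all nonzero points have the same order of magnitude. After scaling, they converge to nonzero points, which may coincide. By Lemma~\ref{stab}, the limit is given by the same formulas for the limiting configuration. Coinciding points have equal $\pi_i$. So they act as one point, and their relative shape does not change.

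Otherwise, scale so that the points form a small group, with $|x_i|\le1$, and a large group, with $|x_j|\ge N\to\infty$. Let $\mathfrak t_k$ be the time at which $S=N^{k/4}$. Since $X_j+S$ increases, a large point satisfies
\[
2\int_0^{\mathfrak t_3}\pi_j\,\ud\tau=\log\frac{x_j}{X_j(\mathfrak t_3)}\le-\log(1-N^{-1/4})\to0.
\]
By Girsanov's theorem, the large points can be erased until $\mathfrak t_3$ at a cost $o(1)$ in total variation.

In the time $\varsigma$, the ratio $\zeta=Y/S$ satisfies
\begin{equation}\label{jacobi}
\ud\zeta=\sqrt{\tfrac\kappa2\zeta(1-\zeta)}\,\ud\tilde B+\big[(1+\bar m)(1-\zeta)-(1+\bar m')\zeta\big]\ud\varsigma.
\end{equation}
The drift is at least $1/2$ below some level $c>0$. Hence $\zeta\ge c$ at some time in $[\mathfrak t_1,\mathfrak t_2]$, with probability tending to one. At that time a small point has $1-\pi_i\le c^{-1}N^{-1/4}$, and by Lemma~\ref{small} this quantity stays small in probability. The same holds for small points on the left. By Lemma~\ref{stab}, the small points can be merged with $0^\pm$ from $\mathfrak t_2$ on, and $\int_{\mathfrak t_2}^\infty(1-\pi_i)\ud\tau\to0$.

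Between $\mathfrak t_2$ and $\mathfrak t_3$, therefore, \eqref{jacobi} becomes a Jacobi diffusion with constant $\bar m,\bar m'>-1$, run for time $\frac14\log N$. Such a diffusion converges to its beta law in total variation, uniformly in the starting point \cite{EG}. So $\zeta(\mathfrak t_3)$ is asymptotically stationary and independent of the past up to $\mathfrak t_2$. The same is true of the process in which the small points are merged with $0^\pm$ from the beginning. By Lemma~\ref{stab}, these two processes can be coupled from $\mathfrak t_3$ on.

It follows that the integrals \eqref{ints} within the two groups are asymptotically those of two independent processes, one for each group. If $i$ is small and $j$ is large, the first integral tends to zero, and $\pi_i$ may be replaced by $1$ in the second. If $j$ is small and $k$ is large, then $r_{ijk}(\xi^+)\le r_{ijk}(x)\to0$. Thus $A$ is asymptotically the product of the two weights, and $\xi^\pm$ is asymptotically the pair of the two final configurations.

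Induction on the number of orders of magnitude shows that the limit exists, depends only on the limit point, and has $A>0$. Its description gives (a). It also gives (b), because the factors $R$ telescope.
\end{proof}

\begin{lem}\label{markov}
Suppose that $0$ has valence zero in $\omega^\pm$ and that $f^\pm$ do not depend on this point. Then $\sB_\omega\Cut_e(f^-,f^+)$ satisfies \eqref{second} at the start of $e$.
\end{lem}
\begin{proof}
The points $g_t(0^\pm)$ now enter neither the drift, nor $A$, nor $f^\pm(\xi^\pm)$. By the Markov property, $A_t\,\Cut_e(f^-,f^+)(W_t,g_t(x))$ is a martingale until a point is swallowed. By \eqref{prod}, the product of $A_t$ and the density in (F1) is proportional to $\sB_\omega(W_t,g_t(x))\prod_ig_t'(x_i)^{h(s_i)}$. Apply (F4).
\end{proof}

\section{Construction of the functions}\label{sec:con}

\subsection{Iterating the operators}
A side of a chord is \emph{free} if it contains no point of positive valence besides the endpoints. We can graft along any chord with a free side, in either orientation, using the mirror image of Section~\ref{sec:def} if needed.

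Call a function \emph{constructed} if it is obtained from the constant $1$, on patterns without links, by finitely many cuts and grafts of admissible multiplicity. Points of valence zero may be inserted or deleted at any stage, as the operators do not depend on them. Every admissible pattern carries a constructed function, since a pattern with links has a link with a free side. Proposition~\ref{faces} gives the following by induction.

\begin{lem}\label{fac}
A constructed function is positive and continuous on $\M_\omega$. On each face it equals $f_1\otimes f_2$, where each factor is constructed by the same steps, omitting those whose chord has been collapsed.
\end{lem}

Let $f$ be constructed, and let $D$ be an open set left after removing some curves. Put $Z_f(D)=0$ if two linked points belong to different components of $D$. Otherwise let $Z_f(D)$ be the product over the components $D'$ of
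\[
\prod_{x_i\in\partial D'}|\psi'(x_i)|^{h(s_i)}\;(\sB f_{D'})(\psi(x)).
\]
Here $\psi$ maps $D'$ conformally onto the upper half-plane, and $f_{D'}$ is constructed by the steps whose chords belong to $D'$.

\begin{lem}\label{iso}
Let $f,f^\pm$ be constructed, and let $D^\pm$ be the two sides of the curve.
\begin{enumerate}
\item[(a)] If $0$ and $\infty$ have valence zero in $\omega^\pm$, then $\sB_\omega\Cut_e(f^-,f^+)=\E^0[Z_{f^-}(D^-)Z_{f^+}(D^+)]$, where $\PR^0$ is the law of $\SLE_\kappa$.
\item[(b)] If $0$ and $\infty$ are linked in $\omega^+$ only to each other, with multiplicity $m\ge0$, then $\sB_\omega\Gr_e^\ell f=\frac{R(m+\ell)}{R(m)}\E^0[Z_f(D^+)]$, where $\PR^0$ is the law of $\SLE_\kappa(2\ell-2;2m)$. For $m>0$, the map $\psi$ fixes $0$ and $\infty$, and the derivatives at these points are omitted.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=0$ in (a), so that $m_0=m_n=m$ in both cases. Let $\mathcal E$ be the event that the curve avoids the nonzero marked points and the intervals between them of height greater than $m$. We have $\PR[\mathcal E]=1$ by (F1) and Lemma~\ref{small}. The integrands on the right vanish $\PR^0$-almost surely off $\mathcal E$.

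The points on the right change the drift by $2(\bar m-m)/Y$. The time integral of its square is at most $C\sum_{m_\alpha>m}\int q_\alpha\ud\tau$. Now $2\int q_\alpha\ud\tau$ is the total increase of $\log(X_{\alpha+1}/X_\alpha)$. It is finite on $\mathcal E$, where $x_\alpha$ and $x_{\alpha+1}$ belong to the same component. By Girsanov's theorem, $\ud\PR=\mathbf 1_{\mathcal E}M_\infty\ud\PR^0$, where $M$ is the ratio of the two densities in (F1). By \eqref{prod}, before any point is swallowed,
\[
\sB_\omega(x)M_tA_t=\Pi_t\prod_\pm\Big(\sB_{\omega^\pm}(g_t(x))\prod_{i\ge1}g_t'(x_i)^{h(s_i)}\Big).
\]
Here $\Pi_t$ is the product of the factors $|g_t(x_i)-v|^{\theta\sigma_i\sigma_v/2}$ of $\sC_t$ in which $i\ge1$ and $v$ is the tip or a force point on the other side.

Let $J$ be the first group to be swallowed, or a group that survives forever. Its total charge is zero, and $\pi_i\to1$ for $i\in J$. Hence the product of the factors of $\Pi_t$ involving $J$ tends to $1$. The same holds for the factors of $\sB_{\omega^+}$ that join $i\in J$ to a later point $j$, whose exponents are $-\theta\sigma_i\sigma_j/2$. What remains of $J$ is invariant under affine changes of $g_t$. Suitably normalized, $g_t$ converges to a uniformizing map of the component of $J$, by Carath\'eodory's theorem.

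Repeat this for the later groups. By Lemma~\ref{fac}, $f^\pm(\xi^\pm)$ factorizes over the same components, and the formulas follow.
\end{proof}

\begin{lem}\label{semi}
For constructed $f$ and admissible $\ell,\ell'>0$, we have $\Gr_e^\ell\Gr_e^{\ell'}f=\Gr_e^{\ell+\ell'}f$.
\end{lem}
\begin{proof}
If the endpoints of $e$ have valence zero, this follows from Lemma~\ref{iso}(b) and (F3). In general, apply this case to a chord between two new points in the free side, and merge them with the endpoints of $e$. By Proposition~\ref{faces}(b), each merging multiplies each side of the identity by a positive constant. At the start this constant is $1$, because the three-point pattern that splits off has $\lambda_{01}=0$. At the target it depends only on $\ell$, $\ell'$, and $m^+$. So the identity holds up to a factor depending only on these three numbers. For the two-point pattern of multiplicity $m^+$ and $f=R(m^+)$, both sides equal $R(m^++\ell+\ell')$. Hence the factor is $1$.
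\end{proof}

\subsection{Normalization}

\begin{lem}\label{three}
On a pattern of three points with multiplicities $a,b,c$, every constructed function equals $T(a,b,c)$.
\end{lem}
\begin{proof}
We use induction on the number of steps. In a cut of three points, one side has only two points, so the cut is a graft. Let $a$, $b$, $c$ be the multiplicities of $(0,x_1)$, $(0,\infty)$, $(x_1,\infty)$ before a graft $\Gr^\ell$. Fix $a,c$, and write $N(\ell,b)=\E[A]$ and $U(b)=T(a,b,c)/R(b+c)$. We must show that $N(\ell,b)=U(b+\ell)/U(b)$.

For $\ell=1$ we have $\bar m'=0$, and \eqref{hyp} holds with $\mathsf a=\theta a$, $\mathsf b=1-\theta(c+1)$, $\mathsf c=\theta(a+b+1)$. By Proposition~\ref{UI}, $A_t\,{}_2F_1(\mathsf a,\mathsf b;\mathsf c;\pi_1)$ is a uniformly integrable martingale. As $\pi_1$ runs from $0$ to $1$,
\[
N(1,b)=\frac{\Gamma(\theta(b+1))\,\Gamma(\theta(a+b+c+2)-1)}{\Gamma(\theta(a+b+1))\,\Gamma(\theta(b+c+2)-1)}=\frac{U(b+1)}{U(b)}.
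\]
Lemma~\ref{semi} gives $N(\ell,b+1)N(1,b)=N(1,b+\ell)N(\ell,b)$. So $N(\ell,b)U(b)/U(b+\ell)$ has period one in $b$, and we may let $b\to\infty$. By \eqref{GH},
\[
(\log U)'(b)=\theta\int_0^\infty e^{-\theta bu}\,\frac{(1-e^{-\theta au})(e^{-\theta u}-e^{-(2\theta-1+\theta c)u})}{(1-e^{-u})(1-e^{-\theta u})}\,\ud u\longrightarrow0.
\]
Next, $A=e^{2\lambda_{01}J}$ with $J=\int\pi_1(1-\pi_1)\ud\tau$, and $\lambda_{01}$ does not depend on $b$. Since $\bar m\ge b$, the relative drift of $e^{-\pi_1}$ is at most $\pi_1(1-\pi_1)\big((5-2b)\ud\tau+|\ell-1|\ud\varsigma\big)$. By Lemma~\ref{det}, $\E[e^{(2b-5)J}]\le C$ uniformly in $b$. Jensen's inequality now gives $N(\ell,b)\to1$.
\end{proof}

\subsection{Independence of the order}

\begin{lem}\label{inj}
If the start of $e$ has valence $m_0\ge\kappa/4-1$ in $\omega^+$, then $\Gr^1_e$ is injective on $C(\M_{\omega^+})$.
\end{lem}
\begin{proof}
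Add a point $w<x_0$ of valence zero, and let $F=\sB\,\Gr^1_{(w,\infty)}f$. By Lemma~\ref{markov}, $F$ satisfies \eqref{second}. By Proposition~\ref{faces}(b), $F/(x_0-w)^{\theta m_0/2}\to\sB\,\Gr_e^1f$ locally uniformly as $w\to x_0$. If $\Gr^1_ef=0$, Lemma~\ref{uc} gives $F=0$. By Proposition~\ref{faces}(a), $\Gr^1_{(w,\infty)}f$ tends to a positive multiple of $f$ as $w\to-\infty$. So $f=0$.
\end{proof}

Let $e,e'$ be non-crossing chords, which may share endpoints. An \emph{outward step} at $e$ is a graft whose free side faces away from $e'$, or a cut $\Cut_e(g,\cdot)$ with a constructed $g$ on that side. Outward steps at $e'$ are defined symmetrically.

\begin{prop}\label{comm}
On constructed functions, cuts and grafts do not depend on the orientation of the chord. Outward steps at $e$ and at $e'$ commute on constructed functions of the points between the chords.
\end{prop}
\begin{proof}
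Consider cuts first. Suppose that the chords of all steps, including those that build the arguments, have pairwise distinct endpoints. By Lemma~\ref{iso}(a), a cut is then the integral of a product of factors $Z$ against $\mu_e$. Two successive cuts give the integral against $\mu_e\,\mu_{e'}$ of a product over the components left by both curves. The factor of a component depends only on that component and the steps it contains, so the integrand is the same in either order. Both claims follow from (F2).

In general, split the marked points so that all chords have distinct endpoints and do not cross. Then merge the points back, two at a time. By Lemmas~\ref{fac} and~\ref{three}, each merging multiplies both sides of the identity by $T(a,b,0)/R(a+b)=1$. This proves the claims for cuts.

For admissible $\ell>0$, both $\Gr_e^1$ and $\Gr_e^{\ell+1}=\Gr_e^1\Gr_e^\ell$ are cuts. So $\Gr_e^1\Gr_e^\ell f$ does not depend on the orientation of $\Gr_e^\ell$, and Lemma~\ref{inj} lets us cancel $\Gr^1_e$. Similarly, suppose that an outward step $\mathsf O$ at $e'$ commutes with the cuts at $e$. Then
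\[
\Gr_e^1\Gr_e^\ell\mathsf Of=\mathsf O\Gr_e^1\Gr_e^\ell f=\Gr_e^1\mathsf O\Gr_e^\ell f,
\]
so $\mathsf O$ commutes with $\Gr^\ell_e$. Apply this first to a cut $\mathsf O$. Exchanging $e$ and $e'$ shows that a graft $\mathsf O$ also satisfies the hypothesis.
\end{proof}

\begin{cor}\label{unique}
Each admissible pattern $\omega$ carries exactly one constructed function, which we denote by $u_\omega$.
\end{cor}
\begin{proof}
First consider constructions by grafts alone, and use induction on the number of links. Fix a link $e$ of $\omega$ with a free side, and let $\ell$ be its multiplicity. Each graft along $e$ may be taken to use this side: if it uses the other one, the pattern at that stage has only two points. By Proposition~\ref{comm}, these grafts can be given one orientation and moved to the end. By Lemma~\ref{semi}, the function equals $\Gr_e^\ell f$, where $f$ is built by grafts on the pattern without $e$. By induction, $f$ is unique.

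Now consider $\Cut_e(u_{\omega^-},u_{\omega^+})$. Build $u_{\omega^\pm}$ by grafts, working outward from $e$. These grafts commute with the cut, and $\Cut_e(1,1)=\Gr_e^11$. So cuts produce no new functions.
\end{proof}

\section{Solutions to the Benoit \& Saint-Aubin PDEs with real multiplicities}\label{sec:main}

\begin{thm}\label{main}
Let $\kappa\in(0,8)$. There is exactly one collection of functions $\sZ_\omega=\sB_\omega u_\omega$ with $u_\omega\in C(\M_\omega)$, indexed by the admissible patterns, that has the following properties.
\begin{description}
\item[(NOR)] Deleting a point of valence zero does not change $u_\omega$. For three points, $u_\omega=T(\ell_{12},\ell_{23},\ell_{13})$.
\item[(FAC)] On each face $\partial_I$, we have $u_\omega=u_{\omega/I}\,u_{\omega/I^c}/R(s_I)$.
\item[(PDE)] If all links at $j$ have integer multiplicities, then $\sZ_\omega$ satisfies \eqref{BSA} at $x_j$ in the sense of distributions. This also holds when another point is at $\infty$.
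\end{description}
Each $u_\omega$ is strictly positive on $\M_\omega$. For uniqueness, \textup{(PDE)} is needed only when $s_j=1$.
\end{thm}

\begin{proof}[Proof of existence]
Take $u_\omega$ from Corollary~\ref{unique}. Lemmas~\ref{fac} and~\ref{three} give positivity, (FAC), and (NOR). If $j$ has a single link $e$, of multiplicity one, then $u_\omega=\Cut_e(u_{\omega^-},u_{\omega^+})$ with start $j$, and Lemma~\ref{markov} gives the equation.

For a general point with integer multiplicities and $s=s_j\geq1$, let $\omega'$ be obtained by splitting it into $y_1<\dots<y_s$, each with one link of multiplicity one. The function $\sZ_{\omega'}/\prod_{i<k}(y_k-y_i)^{\theta/2}$ is locally bounded up to the diagonals, because $u_{\omega'}$ is bounded. By (FAC) and $T(a,b,0)=R(a+b)$, it tends to $\sZ_\omega$ when the $y_i$ are merged one by one. Proposition~\ref{fusion} gives \eqref{BSA}. For $s_j=0$, the equation says that $\sZ_\omega$ does not depend on $x_j$.
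\end{proof}

\begin{proof}[Proof of uniqueness]
Let $(\tilde u_\omega)$ be any such collection. We show by induction on the number of links that $\tilde u_\omega=u_\omega$. Choose a link $e$ with a free side, let $\ell$ be its multiplicity, and let $\omega^+$ be $\omega$ without $e$. Place $e$ between $x_0$ and $\infty$, with the other points to the right of $x_0$.

Form $\omega^{\rm out}$ by adding to $\omega^+$ two points $v<w<x_0$, linked to $\infty$ with multiplicities $\ell$ and $1$. Put $\phi=\tilde u_{\omega^{\rm out}}/R(m^++\ell+1)$. If $n=0$, then $\phi$ is a function of $\zeta$, and \eqref{second} says that the generator of \eqref{jacobi} annihilates it. So $\phi$ is monotone. It equals $1$ at both ends by (FAC), and hence $\phi=1$.

For general $n$, run the process that defines $\Gr_e^{\ell+1}$ from $Y=x_0-w$ and $Y'=w-v$. By (F1), (F4), and \eqref{prod}, $A_t\phi$ is a local martingale while the points of positive valence are distinct. Since $\ell$ and the heights are admissible, such points collide only when a group $[0,\beta]$ with $m_\beta=0$ is swallowed. At that time $\pi_i\to1$ for $i\le\beta$, so the configuration approaches the face $\partial_{[0,\beta]}$. By (FAC) and (NOR), $\phi$ tends to the value of $\tilde u$ at the shape of this group, times $\phi$ for the remaining points. We continue with these points.

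As $t\to\infty$, the last group collapses in the same way and leaves the case $n=0$. By Proposition~\ref{UI},
\[
\phi=\E[A\,\tilde u_{\omega^+}(\xi^+)]/R(m^+).
\]
By the induction hypothesis, $\tilde u_{\omega^{\rm out}}=u_{\omega^{\rm out}}$. Merging $v,w,x_0$ shows that $\tilde u$ and $u$ agree on the pattern obtained from $\omega$ by raising $\ell$ to $\ell+1$.

Finally, form $\omega^{\rm in}$ by adding to $\omega$ a point $w<x_0$, linked to $\infty$ with multiplicity one. The function $\sB_{\omega^{\rm in}}(\tilde u_{\omega^{\rm in}}-u_{\omega^{\rm in}})$ satisfies \eqref{second}. By the previous paragraph, it is $o((x_0-w)^{\theta s_0/2})$ as $w\to x_0$, where $s_0\geq\ell$ is the valence of $x_0$ in $\omega$. It vanishes by Lemma~\ref{uc}. Letting $w\to-\infty$ and using (FAC), we obtain $\tilde u_\omega=u_\omega$.
\end{proof}

\begin{cor}\label{asy}
\begin{enumerate}
\item[(a)] The asymptotics \eqref{ASY} hold, and $C^{-1}\sB_\omega\le\sZ_\omega\le C\sB_\omega$ with $C=C(\kappa,\omega)$.
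\item[(b)] Fix the valences. For $\kappa\le4$, the functions $\sZ_\omega$ are linearly independent. For $\kappa>4$, this holds for the integer patterns, and also for the patterns in which no $s_{[1,k]}$ equals $\kappa/2-2$.
\end{enumerate}
\end{cor}
\begin{proof}
For $I=\{j,j+1\}$ we have $\sB_\omega/(x_{j+1}-x_j)^{e_{j,j+1}}\to\sB_{\omega/I}$. So (FAC) gives \eqref{ASY} with the constant $T(\ell,s-\ell,s'-\ell)/R(s+s'-2\ell)$, which is the stated one. If $p\le3$, first add points of valence zero. The bounds follow from compactness.

By planarity, $\omega$ is determined by its valences and the numbers $s_{[1,k]}$. On admissible numbers, $h$ is injective except that $h(\kappa/2-2)=h(0)$ for $\kappa>4$. For integer patterns this coincidence is excluded, since the valences fix the parity of $s_{[1,k]}$. So in each case the vectors $(h(s_{[1,k]}))_k$ are distinct. In a nontrivial linear relation, take the pattern with the lexicographically smallest vector. Merge $x_2,x_3,\dots$ into $x_1$ in turn, normalizing by the exponents of that pattern. By \eqref{ASY}, only its term survives, a contradiction.
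\end{proof}

\begin{rem}\label{compare}
For integer patterns, translation invariance turns the leading terms of \eqref{BSA} into $\partial_j^{s_j+1}$. The system is then elliptic, so $\sZ_\omega$ is smooth. Let $\kappa$ be irrational and $[k]=\sin(\pi\theta k)/\sin(\pi\theta)$. The reflection formula gives
\[
[k]\,\Gamma(1-\theta k)=\frac{\Gamma(1-\theta)\Gamma(\theta)}{\Gamma(\theta k)},\qquad
[k]\,\Gamma(2-\theta k)=\frac{[2]\,\Gamma(2-2\theta)\Gamma(2\theta-1)}{\Gamma(\theta k-1)}.
\]
Hence the constant in \cite[Theorem~5.3]{Pel} is $b^\ell$ times that in \eqref{ASY}, where $b=\Gamma(1-\theta)^2/\Gamma(2-2\theta)$. Attach the defects to $\infty$, and multiply $\sZ_\omega$ by $b$ to the power of the number of other links, counted with multiplicity. The resulting functions have all the properties asserted in that theorem. The vanishing limits there follow from $h(s+2)>h(s)$.
\end{rem}

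\appendix

\section{Unique continuation}\label{app:uc}

The following is a uniqueness statement of Fuchsian type, in the spirit of \cite{BG}.

\begin{lem}\label{uc}
Let $F$ solve \eqref{second} on $\{w<x_0<\dots<x_n\}$, with $s_0\ge\kappa/4-1$. If $\Phi=F/(x_0-w)^{\theta s_0/2}$ tends to zero locally uniformly as $w\to x_0$, then $F=0$.
\end{lem}
\begin{proof}
In the variables $y=x_0-w$ and $x$, the equation becomes
\[
y\,\partial_y^2\Phi+\nu\,\partial_y\Phi=P_y\Phi,\qquad
P_y=-\theta\partial_0-\theta y\sum_{i\ge1}\Big(\frac{\partial_i}{x_i-x_0+y}-\frac{h(s_i)}{(x_i-x_0+y)^2}\Big),
\]
with $\nu=\theta(s_0+1)\ge1$. No nonzero solution of $yf''+\nu f'=0$ tends to zero at $0$. So for a test function $\varphi(x)$,
\[
\langle\Phi(y),\varphi\rangle=\int_0^yu^{-\nu}\int_0^uv^{\nu-1}\langle\Phi(v),P_v^*\varphi\rangle\,\ud v\,\ud u.
\]
This double integral sends $v^k$ to $y^{k+1}/((k+1)(k+\nu))$. Iterating, for $y\le y_0$,
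\[
|\langle\Phi(y),\varphi\rangle|\le C\,\frac{y_0^k}{k!^2}\sup_{v_1,\dots,v_k\le y_0}\|P^*_{v_k}\cdots P^*_{v_1}\varphi\|_\infty.
\]
Consider the submultiplicative norms $\|\varphi\|_\rho=\sum_\alpha\rho^{|\alpha|}\|\partial^\alpha\varphi\|_\infty/\alpha!^{3/2}$. Let $\varphi$ be of Gevrey class $3/2$, and let $\rho_0$ be small. The coefficients of $P_v^*$ are uniformly analytic on the support of $\varphi$. Hence $P_v^*$ has norm at most $C(\rho-\rho')^{-3/2}$ from $\|\cdot\|_\rho$ to $\|\cdot\|_{\rho'}$, for $\rho_0/2\le\rho'<\rho\le\rho_0$. With $k$ equal steps in $\rho$, the supremum is at most $C^{k+1}k^{3k/2}$. Letting $k\to\infty$ gives $\langle\Phi(y),\varphi\rangle=0$. Such test functions are dense.
\end{proof}

\section{Fusion}\label{app:fus}

For irrational $\kappa$, fusion of null-vector equations is due to Dub\'edat \cite{DubF}. We need a version that assumes only boundedness. The recursion at the end of the proof is the form of \eqref{BSA} found in \cite{BDIZ}.

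\begin{prop}\label{fusion}
Let $\prod_{i<k}(y_k-y_i)^{\theta/2}\,U(y_1,\dots,y_s;x)$ be translation invariant and satisfy \eqref{second} at each of the consecutive points $y_1<\dots<y_s$, which have valence one. Suppose that $U$ is locally bounded up to the diagonals $y_i=y_k$. Then, as a distribution in $x$, $U$ extends to a smooth symmetric function of $y$, and $U(\xi,\dots,\xi;x)$ satisfies \eqref{BSA} at $\xi$ with $d=s+1$.
\end{prop}
\begin{proof}
Take $\xi=0$ and extend $U$ symmetrically in $y$. Off the diagonals, the hypotheses read
\begin{equation}\label{eqU}
\partial_{y_i}^2U+\theta\sum_{k\ne i}\frac{\partial_{y_i}-\partial_{y_k}}{y_i-y_k}U=\theta\,\mathcal T(y_i)U,\qquad\sum_i\partial_{y_i}U=\sL_{-1}U.
\end{equation}
Here $\mathcal T(z)=\sum_{n\ge2}z^{n-2}\sL_{-n}$ is a first order operator in $x$.

\emph{Smoothness.} Let $\mathsf D_i=\partial_{y_i}+\theta\sum_{k\ne i}(y_i-y_k)^{-1}(1-(ik))$ be the Dunkl operators, and let $\Delta=\sum\mathsf D_i^2$. We use the following facts \cite{Ros}. The $\mathsf D_i$ are skew-symmetric for the measure $\prod_{i<k}|y_i-y_k|^{2\theta}\ud y$. The Dunkl transform turns them into multiplication by $\mathrm i\eta_i$ and has an inversion formula. The $y$-derivatives of order $r$ of its kernel are bounded by $|\eta|^r$.

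For a test function $\varphi(y,x)$, put $U_\varphi=\int U\varphi\,\ud x$. As $U$ is symmetric,
\[
\Delta(U\varphi)=\varphi\Delta U+2\nabla_yU\cdot\nabla_y\varphi+U\Delta\varphi,\qquad\mathsf D_i(U\varphi)=\varphi\,\partial_{y_i}U+U\mathsf D_i\varphi.
\]
Summing \eqref{eqU} over $i$, we get $\Delta U_\varphi=U_{\varphi_0}+\sum_i\mathsf D_iU_{\varphi_i}$ off the diagonals, for some test functions $\varphi_0,\dots,\varphi_s$. This identity holds weakly across the diagonals. Indeed, a symmetric cutoff at distance $\delta$ creates errors $O(\delta^{-2})$ on a set of measure $O(\delta^{1+2\theta})$, and $2\theta>1$. All $U_\varphi$ have bounded Dunkl transforms, and each use of the identity gains a factor $|\eta|^{-1}$. So the transforms decrease rapidly, and $U_\varphi$ is smooth.

\emph{The equation.} Write the Taylor series of $U$ at $y=0$ as a formal series in $p_k=\sum_iy_i^k$, $1\le k\le s$. Let $J(z)=\sum_kkz^{k-1}\partial_{p_k}$, so that $\partial_{y_i}U=J(y_i)U$. With $z=y_1$, \eqref{eqU} becomes
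\[
\Big(J(z)^2+(1-\theta)J'(z)+\theta\sum_{k=1}^s\frac{J(z)-J(y_k)}{z-y_k}\Big)U=\theta\,\mathcal T(z)U,\qquad\sum_kJ(y_k)U=\sL_{-1}U.
\]
The second identity holds for independent variables $p_1,\dots,p_s$. Since $y_1,p_1,\dots,p_{s-1}$ are algebraically independent, the first holds for independent $z$ and $p_k$ in total degrees below $s$.

Substitute $p_k=-z^k/\theta$, and let $\psi(z)=\sum_m\psi_mz^m$ be the image of $U$. For a polynomial $P$ of degree at most $s$, the sum $\sum_kP(y_k)$ becomes $(s+1/\theta)P(0)-P(z)/\theta$. Also $J(z)U$ becomes $-\theta\psi'$, and $(J(z)^2-\theta J'(z))U$ becomes $\theta^2\psi''$. Writing $\chi$ for the image of $J(0)U$, we obtain
\[
\theta^2\psi''-(\theta s+1)\frac{\theta\psi'+\chi}z\equiv\theta\,\mathcal T(z)\psi\pmod{z^s},\qquad(s+1/\theta)\chi+\psi'=\sL_{-1}\psi.
\]
Eliminating $\chi$ and comparing coefficients gives
\[
-\theta\,m(d-m)\,\psi_m=\sum_{n=1}^m\sL_{-n}\psi_{m-n},\qquad1\le m\le d.
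\]
The cases $m<d$ express $\psi_m$ in terms of $\psi_0=U(0,\dots,0;x)$. Substituting them into the case $m=d$ gives \eqref{BSA}.
\end{proof}

\begin{thebibliography}{AHSY}
\bibitem[AHS]{AHS} M. Ang, N. Holden, X. Sun. Integrability of SLE via conformal welding of random surfaces. arXiv:2104.09477.
\bibitem[AHSY]{AHSY} M. Ang, N. Holden, X. Sun, P. Yu. Conformal welding of quantum disks and multiple SLE: the non-simple case. arXiv:2310.20583.
\bibitem[ASY]{ASY} M. Ang, X. Sun, P. Yu. Quantum triangles and imaginary geometry flow lines. arXiv:2211.04580.
\bibitem[BG]{BG} M. S. Baouendi, C. Goulaouic. Cauchy problems with characteristic initial hypersurface. Comm. Pure Appl. Math. 26, 1973.
\bibitem[BDIZ]{BDIZ} M. Bauer, P. Di Francesco, C. Itzykson, J.-B. Zuber. Covariant differential equations and singular vectors in Virasoro representations. Nucl. Phys. B 362, 1991.
\bibitem[BPZ]{BPZ} A. Belavin, A. Polyakov, A. Zamolodchikov. Infinite conformal symmetry in two-dimensional quantum field theory. Nucl. Phys. B 241, 1984.
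\bibitem[BSA]{BSA} L. Benoit, Y. Saint-Aubin. Degenerate conformal field theories and explicit expressions for some null vectors. Phys. Lett. B 215, 1988.
\bibitem[CHW]{CHW} M. Chen, C. Huang, H. Wu. Classification of commutation relation for multi-chordal SLE. arXiv:2610.04362.
\bibitem[Dev]{Dev} S. Devadoss. Tessellations of moduli spaces and the mosaic operad. Contemp. Math. 239, 1999.
\bibitem[Dub1]{DubD} J. Dub\'edat. Duality of Schramm-Loewner evolutions. Ann. Sci. \'Ec. Norm. Sup\'er. 42, 2009.
\bibitem[Dub2]{DubL} J. Dub\'edat. SLE and Virasoro representations: localization. Comm. Math. Phys. 336, 2015.
\bibitem[Dub3]{DubF} J. Dub\'edat. SLE and Virasoro representations: fusion. Comm. Math. Phys. 336, 2015.
\bibitem[EG]{EG} S. Ethier, R. Griffiths. The transition function of a Fleming-Viot process. Ann. Probab. 21, 1993.
\bibitem[FLPW]{FLPW} Y. Feng, M. Liu, E. Peltola, H. Wu. Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.
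\bibitem[FK]{FK} S. Flores, P. Kleban. A solution space for a system of null-state partial differential equations, parts 1--4. Comm. Math. Phys. 333, 2015.
\bibitem[KLPR]{KLPR} A. Karrila, A. Lafay, E. Peltola, J. Roussillon. Planar UST branches and $c=-2$ degenerate boundary correlations. arXiv:2410.09800.
\bibitem[KPS]{KPS} A. Karrila, E. Peltola, L. Schoug. Level lines of the Gaussian free field and $c=1$ degenerate conformal blocks. arXiv:2606.22228.
\bibitem[KV]{KV} A. Karrila, L. Viitasaari. Smoothness of martingale observables and generalized Feynman-Kac formulas. arXiv:2601.10539.
\bibitem[KP]{KP} K. Kyt\"ol\"a, E. Peltola. Pure partition functions of multiple SLEs. Comm. Math. Phys. 346, 2016.
\bibitem[LPR]{LPR} A. Lafay, E. Peltola, J. Roussillon. Fused Specht polynomials and $c=1$ degenerate conformal blocks. arXiv:2410.09798.
\bibitem[LSW]{LSW} G. Lawler, O. Schramm, W. Werner. Conformal restriction: the chordal case. J. Amer. Math. Soc. 16, 2003.
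\bibitem[MS1]{MS1} J. Miller, S. Sheffield. Imaginary geometry I: interacting SLEs. Probab. Theory Related Fields 164, 2016.
\bibitem[MS3]{MS3} J. Miller, S. Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. Ann. of Math. 184, 2016.
\bibitem[Pel]{Pel} E. Peltola. Basis for solutions of the Benoit \& Saint-Aubin PDEs with particular asymptotics properties. arXiv:1605.06053.
\bibitem[PW]{PW} E. Peltola, H. Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. Comm. Math. Phys. 366, 2019.
\bibitem[R\"os]{Ros} M. R\"osler. Dunkl operators: theory and applications. Lecture Notes in Math. 1817, 2003.
\bibitem[SW]{SW} O. Schramm, D. Wilson. SLE coordinate changes. New York J. Math. 11, 2005.
\bibitem[SY]{SY} X. Sun, P. Yu. SLE partition functions via conformal welding of random surfaces. arXiv:2309.05177.
\bibitem[WW]{WW} M. Wang, H. Wu. Level lines of Gaussian free field I: zero-boundary GFF. Stochastic Process. Appl. 127, 2017.
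\bibitem[Wer]{Wer} W. Werner. Girsanov's transformation for $\SLE(\kappa,\rho)$ processes, intersection exponents and hiding exponents. Ann. Fac. Sci. Toulouse Math. 13, 2004.
\bibitem[Wu]{Wu} H. Wu. Hypergeometric SLE: conformal Markov characterization and applications. Comm. Math. Phys. 374, 2020.
\bibitem[Zh1]{Zh08} D. Zhan. Reversibility of chordal SLE. Ann. Probab. 36, 2008.
\bibitem[Zh2]{Zh23} D. Zhan. Existence and uniqueness of nonsimple multiple SLE. arXiv:2308.13886.
\end{thebibliography}

\end{document}
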